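\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Nm}{Nm}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\x}{\times}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\too}{\longrightarrow}

\title[Commutator width over number fields]{Commutator width of exceptional and orthogonal groups over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that every rational point of a group of type $G_2$, $F_4$ or $E_8$ over a number field, anisotropic or not, is a product of four involutions from one fixed conjugacy class, and hence of two commutators. For these groups, and for the simply connected groups of types $B_n$ ($n\geq 3$), $D_{2n}$ and $E_7$, we show that all non-central conjugacy classes and all words have finite width. The proof applies the fibration method to the equation of a surface of genus two with one boundary component.
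\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $k$ be a number field, and let $G$ be a simply connected, absolutely almost simple algebraic group over $k$. The \emph{commutator width} of $G(k)$ is the least $g$ such that the equation
 $$
 \prod_{i=1}^{g}[A_i,B_i]=c
 $$
has a solution in $G(k)^{2g}$ for every $c$ in the derived subgroup of $G(k)$. More generally, a subset $Y$ of a group has \emph{finite width} if the elements of the subgroup that it generates are products of a bounded number of elements of $Y\cup Y^{-1}$. A word has finite width if its set of values does.

Every element is a commutator in a compact connected semisimple Lie group \cite{Go} and in a non-abelian finite simple group, as conjectured by Ore \cite{LOST}. For split groups, Ellers and Gordeev \cite{EG} found a Gauss decomposition with prescribed semisimple part, which shows that over an infinite field all non-central elements are commutators. The same tool bounds the width of arbitrary words \cite{HLS}. These arguments depend on unipotent elements. The surveys \cite{KBKP,GKP} point out how little is known for non-split groups and over number fields.

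If $G$ is anisotropic, then $G(k)$ has no unipotent elements other than $1$. Its normal subgroups have been determined in a long series of works starting with Kneser (see \cite[Chapter 9]{PR}, and \cite{Ch} for types $E_7$ and $E_8$), and a proof of the Margulis--Platonov conjecture in the remaining cases is given in the recent preprint \cite{OAI}. However, simplicity of a group does not imply that any width is finite. The classical route through bounded generation of arithmetic subgroups is closed in the anisotropic case \cite{CRRZ}. Avni and Meiri \cite{AM} obtained finiteness of conjugacy widths for certain anisotropic arithmetic groups of orthogonal type, partly under the generalized Riemann hypothesis. To our knowledge, no bound on the commutator width has appeared for anisotropic groups of exceptional type.

We begin with the case in which the answer is simplest to state.

\begin{thm}\label{thm:exceptional}
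Let $G$ be a group of type $G_2$, $F_4$ or $E_8$ over a number field $k$. There is a conjugacy class $C$ of involutions in $G(k)$ such that $C^4=G(k)$. In particular, every element of $G(k)$ is a product of two commutators.
\end{thm}

This applies, for instance, to the automorphism groups of all octonion and Albert algebras over $k$, and to the compact form of $E_8$ over $\QQ$. It is a special case of our main theorem, which concerns the types
 \begin{equation}\label{eqn:types}
 B_n\ (n\geq 3),\quad D_{2n}\ (n\geq 2),\quad E_7,\quad E_8,\quad F_4,\quad G_2 .
 \end{equation}
These are the types whose Weyl group contains $-1$, with the symplectic ones removed. All forms are allowed, including the trialitarian forms of $D_4$.

\begin{thm}\label{thm:main}
Let $G$ be a simply connected, absolutely almost simple group over a number field $k$, of one of the types \eqref{eqn:types}. There is a conjugacy class $C\subset G(k)$ with the following properties.
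\begin{enumerate}
\item $(CC^{-1})^N=G(k)$ for some $N$.
\item If $G$ is quasi-split at all finite places of $k$, then $(CC^{-1})^2$ contains every non-central element of $G(k)$.
\end{enumerate}
\end{thm}

The elements of $CC^{-1}$ are commutators. So the commutator width of $G(k)$ is finite, and in case (2) that of $G(k)$ modulo its centre is at most $2$.

The class $C$ consists of elements that invert a maximal torus. The relation between such elements and products of two involutions is classical, and was studied over general fields by Singh and Thakur \cite{ST}. To write $c=xy$ with $x,y\in CC^{-1}$, we cut the surface of genus two into two handles, and treat the holonomy $y$ around one of them as a parameter. The solutions on that handle form a variety $Z_y$. We show that $Z_y$ satisfies the Hasse principle as soon as a finite monodromy group attached to $y$ is as large as possible. Then we move the other handle along a rational curve, chosen so that $Z_y$ degenerates only mildly, until $Z_y$ has points in all completions of $k$. The last step is the fibration method in the form given by Skorobogatov \cite{Sk}. For the arithmetic of the commutator equation in $\SL_2$, see \cite{BKS}.

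Some consequences are collected in Section \ref{sec:consequences}, among them the following.

\begin{cor}\label{cor:width}
Let $G$ be as in Theorem \ref{thm:main}. Every non-central conjugacy class generates $G(k)$ with finite width, and every word has finite width in $G(k)$.
\end{cor}

The corollary uses the simplicity of $G(k)$ modulo its centre, which for anisotropic trialitarian groups is taken from \cite{OAI}. Theorems \ref{thm:exceptional} and \ref{thm:main} do not use it. We do not decide whether one commutator suffices in Theorem \ref{thm:exceptional}, and our method does not cover the types $A_n$, $C_n$, $D_{2n+1}$ and $E_6$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chevalley elements}\label{sec:chevalley}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $G$ is as in Theorem \ref{thm:main}. We write $r$ for its absolute rank, $\fg$ for its Lie algebra and $W$ for its Weyl group. All fields have characteristic zero. For a maximal torus $T$, the character lattice $X^*(T)$ is the weight lattice, and $X_*(T)$ is the coroot lattice. We need three properties of the root systems \eqref{eqn:types}:
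\begin{itemize}
\item $-1\in W$.
\item Every root is a primitive vector of $X^*(T)$.
\item The long roots contain a subsystem of type $A_2$ (in the simply laced case all roots are long).
\end{itemize}

The following facts from \cite[Chapters 6 and 7]{PR} will be used freely. A simply connected semisimple $k$-group $H$ has weak approximation, $H^1(k_v,H)$ is trivial for finite $v$, the map $H^1(k,H)\to\prod_{v|\infty}H^1(k_v,H)$ is injective, and $H(k_v)$ is connected for archimedean $v$. Since $G$ is not of type $A$, it is isotropic at the finite places, and for every place $v$ the group $G(k_v)$ has no proper non-central normal subgroup.

We call $n\in G$ a \emph{Chevalley element} if there is a maximal torus $T$, over the algebraic closure, with $ntn^{-1}=t^{-1}$ for all $t\in T$. The elements that invert a given $T$ form a $T$-torsor $N_T$. For $n\in N_T$ and $t\in T$ we have
 \begin{equation}\label{eqn:square}
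 tnt^{-1}=t^2n .
 \end{equation}
Hence the Chevalley elements form one geometric conjugacy class $\cC=\cC^{-1}$, which is defined over $k$.

For $n\in\cC$, the automorphism $\Ad n$ is a Chevalley involution. So $n^2$ is central and does not depend on $n$, and $n^4=1$. The centralizer $K_n$ is a form of the complexification of a maximal compact subgroup of the split real form of $G$. It is connected of dimension $(\dim G-r)/2$, so that
 $$
 2\dim\cC=\dim G+r .
 $$
Outside type $C$, the fundamental group of the split real form has order two, and it is generated by the rotations in any long root $\SL_2(\RR)$ (see \cite{Ma,ABPTV}). Therefore $K_n$ is semisimple, with universal cover
 \begin{equation}\label{eqn:cover}
 1\too\mu_2\too\widetilde K_n\too K_n\too 1 .
 \end{equation}

For $n,n'\in\cC(F)$, the elements conjugating $n$ to $n'$ form a $K_n$-torsor. Let $\delta(n,n')\in H^2(F,\mu_2)$ be the image of its class under the coboundary map of \eqref{eqn:cover}.

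\begin{lem}\label{lem:conjugacy}
\begin{enumerate}
\item Let $F$ be a $p$-adic field. Then $n,n'\in\cC(F)$ are conjugate in $G(F)$ if and only if $\delta(n,n')=0$, and $\cC(F)$ contains at most two conjugacy classes.
\item If $n,n'\in\cC(k)$ are conjugate in $G(k_v)$ for all places $v$, except possibly one finite place, then they are conjugate in $G(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Over a $p$-adic field all forms of $\widetilde K_n$ have trivial $H^1$. So $H^1(F,K_n)\to H^2(F,\mu_2)=\ZZ/2$ is injective, which gives (1).

In (2), the reciprocity law for the Brauer group gives $\delta(n,n')=0$. The class of the torsor thus lifts to some $\xi\in H^1(k,\widetilde K_n)$. At each real place $\xi$ comes from $H^1(\RR,\mu_2)$. Modifying $\xi$ by an element of $k^\x/k^{\x2}$ with suitable signs, we make it trivial at all real places, and hence trivial.
\end{proof}

If $n$ inverts $T$, then $T[2]\subset K_n$. Commutators in $\widetilde K_n$ define an alternating pairing
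 $$
 e:T[2]\x T[2]\too\mu_2 .
 $$
By \eqref{eqn:square} it does not depend on $n\in N_T$, so it is $W$-invariant. We call $\lambda\in X_*(T)$ \emph{active} if $\lambda(-1)$ is not in the radical of $e$. The inactive cocharacters form a subgroup.

\begin{lem}\label{lem:active}
The coroot of a long root is active. Every reflection in $W$ fixes an active cocharacter.
\end{lem}

\begin{proof}
A subsystem $A_2$ of long roots gives a homomorphism $\SL_3\to G$. For a suitable $n$ it restricts to a map $\SO_3\to K_n$, which is onto on fundamental groups. The diagonal subgroup of $\SO_3$ maps to $T[2]$, and it lifts to the quaternion group in the double cover. So $e$ is non-trivial. The coroots of the long roots form one $W$-orbit and span $X_*(T)$, so they are active.

The radical of a non-trivial alternating form has codimension at least two. The cocharacters fixed by a reflection span a hyperplane in $X_*(T)/2=T[2]$, so they are not all inactive.
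\end{proof}

\begin{lem}\label{lem:quadratic}
Let $F$ be a $p$-adic field with $p$ odd, ring of integers $\cO$ and uniformizer $\pi$. Let $T$ be an unramified maximal $F$-torus, let $n\in N_T(F)$, and put $q(t)=\delta(n,tn)$ for $t\in T(F)$. If $\lambda$ is an active cocharacter defined over $F$, then there is $u\in T(\cO)$ with
 $$
 q(\lambda(\pi)u)\neq q(\lambda(\pi))+q(u).
 $$
\end{lem}

\begin{proof}
Let $\partial:T(F)\to H^1(F,T[2])$ be the Kummer map. By \eqref{eqn:square}, $q(t)$ is the image of $\partial t$ under the coboundary map of the restriction of \eqref{eqn:cover} to $T[2]$. The coboundary map of a central extension of an abelian group is quadratic, and its polarization is, up to sign, the cup product for the commutator pairing (Zarhin \cite{Za}; see also \cite[Section 2]{PoR}). Thus
 $$
 q(\lambda(\pi)u)-q(\lambda(\pi))-q(u)=(\pi)\cup\chi_*(\partial u),
 $$
where $\chi=e(\lambda(-1),\cdot\,):T[2]\to\mu_2$ is surjective. By Lang's theorem, $\partial$ maps $T(\cO)$ onto the unramified classes. The map $\chi_*$ is onto on unramified classes, since the residue field has cohomological dimension one. So we can choose $u$ such that $\chi_*(\partial u)$ is the class of a non-square unit, and then the cup product is non-zero.
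\end{proof}

We finish this section with the fibration method. The following statement is essentially contained in \cite{Sk}, and we recall the argument.

\begin{thm}\label{thm:fibration}
Let $U\subset\PP^1_k$ be a dense open set, and let $Y\to U$ be a smooth surjective morphism with geometrically irreducible fibres. Assume that:
\begin{enumerate}
\item For every closed point of $\PP^1_k$, with completed local ring $\kappa[[\pi]]$, there is a field $\kappa'$, in which $\kappa$ is algebraically closed, such that the generic fibre has a point over $\kappa'((\pi))$.
\item $Y(k_v)\neq\emptyset$ for all places $v$.
\end{enumerate}
Then every Hilbert subset of $U(k)$ contains a point $s$ with $Y_s(k_v)\neq\emptyset$ for all $v$.
\end{thm}

\begin{proof}
Let $f:X\to\PP^1$ be a smooth projective compactification. A point as in (1) extends to a section over $\kappa'[[\pi]]$, which meets the special fibre at a smooth point of $f$. The component through that point is geometrically irreducible, because $\kappa$ is algebraically closed in $\kappa'$. So every fibre of $f$ has a geometrically irreducible component of multiplicity one.

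By the Lang--Weil estimates and Hensel's lemma, $X(k_v)\to\PP^1(k_v)$ is then surjective for $v$ outside a finite set $S$. For $v\in S$, the image of $Y(k_v)$ is open and non-empty. Hilbert subsets are dense in $\prod_{v\in S}\PP^1(k_v)$ by \cite{Ek}. So we can choose $s$ in the Hilbert subset and in all these images, and such that $X_s$ is smooth and contains $Y_s$ as a dense open set. For $v\notin S$, the implicit function theorem moves a $k_v$-point of $X_s$ into $Y_s$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stratifying the group}\label{sec:strata}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we work over an algebraically closed field, and study the map
 $$
 \mu:\cC\x\cC\too G,\qquad \mu(n,n')=n\,n'^{-1}.
 $$
If $y=\mu(n,n')$, then $nyn^{-1}=y^{-1}$, because $n^2=n'^2$ is central. We divide $G$ according to the Jordan decomposition $y=y_sy_u$:
\begin{itemize}
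\item $G_0$, the regular semisimple elements. The centralizer of $y\in G_0$ is a maximal torus $T_y$, since $G$ is simply connected.
\item $G_1$, the elements with $y_u\neq1$ such that the centralizer $L$ of $y_s$ has only two roots $\pm\alpha$. The centralizer of $y$ is $\ker\alpha\x\mathbb{G}_a$. It is connected of dimension $r$, because $\alpha$ is primitive.
\item The complement of $G^\circ=G_0\cup G_1$. It consists of the irregular elements, which have codimension $3$, and of the preimage of a subset of codimension $2$ under the flat map $G\to T/W$ (see \cite{St}). So it is closed of codimension at least $2$.
\end{itemize}

Recall that the multiplication map of a product of conjugacy classes to $G$ is smooth at $(x_1,\ldots,x_m)$ if and only if $\bigcap_i\fg^{x_i}=0$. Indeed, this intersection is the orthogonal complement of the image of the differential.

\begin{prop}\label{prop:fibres}
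\begin{enumerate}
\item Over $G^\circ$, the map $\mu$ is smooth and surjective, with irreducible fibres. For $y\in G_0$, the first projection identifies $\mu^{-1}(y)$ with $N_{T_y}$.
\item The map $\mu$ is smooth outside a subset of codimension at least $2$ in $\cC\x\cC$.
\end{enumerate}
\end{prop}

\begin{proof}
If $y\in G_0$, the elements conjugating $y$ to $y^{-1}$ form a coset of $T_y$, which must be $N_{T_y}$. For $n$ in this coset, $y^{-1}n$ is again a Chevalley element. This describes $\mu^{-1}(y)$.

On the irreducible variety $\mu^{-1}(G^\circ)$, the spaces $\fg^y$ form a vector bundle on which $\Ad n$ acts. The action is $-1$ over $G_0$, hence everywhere. So $\fg^n\cap\fg^{n'}=\fg^n\cap\fg^y=0$, and $\mu$ is smooth over $G^\circ$, of relative dimension $r$.

For $y\in G_1$, the fibre is thus a closed subset of pure dimension $r$ in a coset of the connected centralizer of $y$. It remains to see that it is not empty. Let $n$ invert a maximal torus of $L$. It inverts the centre $\ker\alpha$ of $L$. It acts on $[L,L]\cong\SL_2$ as an automorphism of order two, so it inverts some non-trivial unipotent element. After conjugating $n$ in $L$, we may assume that this element is $y_u$. Then $n$ inverts the divisible group $\ker\alpha\x\mathbb{G}_a$. Writing $y=z^2$ in this group, we get $y=\mu(znz^{-1},n)$. This proves (1).

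For (2), note that every fibre of the composite $\cC\x\cC\to G\to T/W$ is a finite union of $G$-orbits. Indeed, it involves finitely many conjugacy classes of elements $y$, and the algebraic group of elements conjugating $y$ to $y^{\pm1}$ has finitely many classes of elements of order dividing $4$. The points where $\mu$ is not smooth have stabilizers of positive dimension, so within each fibre they form a set of dimension at most $\dim G-1$. By (1), they only occur over a hypersurface of $T/W$. Their total dimension is therefore at most $\dim G+r-2=2\dim\cC-2$.
\end{proof}

Given $n_0\in\cC(F)$ over a field $F$, we define
 $$
 \Phi:G\x G\too G,\qquad \Phi(g,h)=gn_0g^{-1}\cdot hn_0^{-1}h^{-1},
 $$
and we put
 $$
 Z_y=\Phi^{-1}(y),\qquad D(F)=\Phi(G(F)\x G(F)).
 $$
Thus $D(F)=CC^{-1}$, where $C$ is the class of $n_0$ in $G(F)$. This set contains $1$, is stable under conjugation and inversion, and consists of commutators. The map $\Phi$ is the composite of $\mu$ with a torsor under the connected group $K_{n_0}\x K_{n_0}$. So $\Phi$ is also smooth with geometrically irreducible fibres over $G^\circ$, and smooth outside a set of codimension $2$. In particular, if $F$ is a local field, then $D(F)\cap G_0$ is open in $G(F)$ and non-empty.

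%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Powers of $D(k_v)$}\label{sec:local}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Sigma_G$ be the finite set of finite places at which $G$ is not quasi-split. For $F=k_v$ with $v\notin\Sigma_G$, we call $n\in\cC(F)$ \emph{adapted} if it inverts a maximal $F$-torus $T$ that contains a maximal split torus $S$. We write $M$ for the centralizer of $S$.

\begin{prop}\label{prop:n0}
There is $n_0\in\cC(k)$ which is adapted at all places $v\notin\Sigma_G$.
\end{prop}

\begin{proof}
First we find adapted elements locally. Fix $T\supset S$. There are two cases:
\begin{itemize}
\item $G$ is quasi-split over $F$. Then $T=M$ is a quasi-trivial torus, so the torsor $N_T$ has an $F$-point.
\item $F=\RR$. The element $-1$ of the relative Weyl group has a representative $w\in G(\RR)$ by \cite{BT}. The derived group of $M$ is compact, so all maximal $\RR$-tori of $M$ are conjugate under $M(\RR)$, and we may assume that $w$ normalizes $T$. On $T$ it differs from $-1$ by an element of the Weyl group of $M$, which has a representative in $M(\RR)$. So $N_T(\RR)\neq\emptyset$.
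\end{itemize}

Let $S_0$ consist of the archimedean places, the places over $2$, and those at which $G$ is not unramified (that is, quasi-split and split over an unramified extension). For $v\notin S_0$, every element of $\cC(k_v)$ is adapted. Indeed, $T$ is unramified, and the coroot of the highest root is active and defined over $k_v$. By Lemma \ref{lem:quadratic}, $q$ is not identically zero. So $N_T(k_v)$ meets two conjugacy classes, and by Lemma \ref{lem:conjugacy} there are no others.

Now we use a theorem of Borovoi (\cite[Section 7]{Bo93}, \cite[Section 3]{Bo96}). It says that a homogeneous space of a simply connected semisimple $k$-group, whose geometric stabilizer is connected and semisimple, has a $k$-point as soon as it has points at the archimedean places, and that it then has weak approximation. This applies to $\cC$. The conjugacy classes are open in $\cC(k_v)$, so we can choose $n_0\in\cC(k)$ adapted at the places of $S_0-\Sigma_G$.
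\end{proof}

We fix this element $n_0$ for the rest of the paper, and let $C$ be its class in $G(k)$. The next lemma is a variant of the Gauss decomposition with prescribed semisimple part of \cite{EG}. We include a proof because we need it for all real forms.

\begin{lem}\label{lem:gauss}
Let $F=k_v$ with $v\notin\Sigma_G$, and let $T\supset S$ be as above. Let $MU$ and $MU^-$ be opposite minimal parabolic $F$-subgroups. Every non-central $c\in G(F)$ is conjugate in $G(F)$ to an element $u^-t^2u$, with $u^-\in U^-(F)$, $t\in T(F)$ and $u\in U(F)$.
\end{lem}

\begin{proof}
Choose a system of simple roots of $T$ compatible with $U$. We single out a set $\Pi$ of simple roots:
\begin{itemize}
\item If $F\neq\RR$, then $G$ is quasi-split and $\Pi$ is the set of all simple roots. The fundamental weights $\omega_\alpha$ identify $M(F)=T(F)$ with $\prod F_\alpha^\x$. Here $\alpha$ runs over representatives of the Galois orbits, and $F_\alpha$ is the field of definition of $\alpha$.
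\item If $F=\RR$, then $\Pi$ consists of the simple roots that restrict to a simple relative root whose root subgroup has dimension one. They are defined over $F_\alpha=\RR$, and they index the one-dimensional cells of the Bruhat cell decomposition of $G(\RR)/M(\RR)U(\RR)$ (see \cite{DKV}). These cells generate the fundamental group. As $G(\RR)$ is connected, $\pi_0(M(\RR))$ is generated by the elements $\alpha^\vee(-1)$ with $\alpha\in\Pi$. So $m\in M(\RR)$ lies in the identity component if $\omega_\alpha(m)>0$ for all $\alpha\in\Pi$. That component is the product of $S(\RR)^0$ and a compact connected group, so $m$ is then conjugate into the divisible group $T(\RR)^0$.
\end{itemize}
In both cases it suffices to conjugate $c$ to an element $u^-mu\in U^-MU$ with $\omega_\alpha(m)\in F_\alpha^{\x2}$ for all $\alpha\in\Pi$.

For $\alpha\in\Pi$, let $v_\alpha$ be a highest weight vector of the fundamental representation $V_\alpha$, and let $v_\alpha^*$ be the dual lowest weight vector. Let $e_\alpha$ be a root vector and $x_\alpha(a)=\exp(ae_\alpha)$. Put
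 $$
 \Delta_\alpha(g)=\langle v_\alpha^*,gv_\alpha\rangle,\qquad
 \Delta'_\alpha(g)=\langle v_\alpha^*,e_\alpha gv_\alpha\rangle .
 $$
Then $\Delta_\alpha(u^-mu)=\omega_\alpha(m)$. The function $\Delta_\alpha$ is invariant under conjugation by $T$ and by $x_\beta(a)$ for simple roots $\beta\neq\alpha$, while
 \begin{equation}\label{eqn:minor}
 \Delta_\alpha(x_\alpha(a)\,g\,x_\alpha(-a))=\Delta_\alpha(g)+a\,\Delta'_\alpha(g).
 \end{equation}

We claim that $\Delta'_\alpha$ does not vanish on the whole geometric class of $c$. Otherwise $g\mapsto\Delta_\alpha(gcg^{-1})$ is left invariant under a Borel subgroup, hence equal to a constant $z$. Then $\langle gv_\alpha^*,(c-z)gv_\alpha\rangle=0$ for all $g$. The pairs of lines $([gv_\alpha^*],[gv_\alpha])$ are dense in the product of the two closed orbits, and these orbits span. So $c$ acts on $V_\alpha$ as a scalar, which is impossible for a non-central element.

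The geometric class of $c$ meets $U^-MU$, and $G(F)$ is Zariski dense in $G$. We may therefore assume that $c\in U^-MU$ and that $\Delta'_\alpha(c)\neq0$ for all $\alpha\in\Pi$. Take one Galois orbit in $\Pi$, with representative $\alpha$. Its roots are pairwise non-adjacent in the Dynkin diagram, so the product of the Galois conjugates of $x_\alpha(a)$, for $a\in F_\alpha$, lies in $G(F)$. By \eqref{eqn:minor}, conjugation by this product makes $\Delta_\alpha(c)$ a non-zero square for all $a$ in a non-empty open subset of $F_\alpha$. It does not change the functions $\Delta_\beta$ of the other orbits. For general $a$ in this subset, the two assumptions on $c$ are preserved. We conclude by treating the orbits one after another.
\end{proof}

\begin{prop}\label{prop:local}
\begin{enumerate}
\item If $v\notin\Sigma_G$, every non-central element of $G(k_v)$ is a product of two elements of $D(k_v)\cap G_0$.
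\item If $v\in\Sigma_G$, then $D(k_v)^m=G(k_v)$ for some $m$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $F=k_v$. For (1), let $T\supset S$ be inverted by $n_0$. By \eqref{eqn:square}, all squares of $T(F)$ lie in $D(F)$. By Lemma \ref{lem:gauss}, we may assume that our element is
 $$
 u^-t^2u=(u^-t_1^2)(t_2^2u),\qquad t_1t_2=t .
 $$
Choose $t_1\in T(F)$ such that $t_1^2$ and $t_2^2$ are regular. Then the two factors are conjugate to $t_1^2$ and $t_2^2$, by elements of $U^-(F)$ and $U(F)$ respectively.

For (2), note that $D(F)^2$ is a neighbourhood of $1$ which is stable under conjugation. So it generates $G(F)$, and every compact set lies in some power of it. It contains all unipotent elements, since these have conjugates arbitrarily close to $1$.

By the Cartan decomposition, $G(F)=\Omega S(F)\Omega$, with $\Omega$ compact and $S$ a maximal split torus. The simple relative roots give $F$-homomorphisms $\SL_2\to G$ whose diagonal tori generate a subgroup of finite index in $S(F)$ (see \cite[Section 7]{BT}). A diagonal matrix of $\SL_2(F)$ is a product of four unipotent ones. Hence $S(F)$, and then $G(F)$, lies in a power of $D(F)$.
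\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Points of $Z_y$ for generic $y$}\label{sec:generic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider the finite \'etale cover
 $$
 \widetilde G_0=\{(z,B)\mid B\text{ a Borel subgroup},\ z\in B,\ z^2\in G_0\}\too G_0,\qquad (z,B)\mapsto z^2 .
 $$
It is geometrically irreducible, being open in the variety of all pairs $(z,B)$ with $z\in B$. Its fibre over $y$ consists of a square root of $y$ in $T_y$ together with a Borel subgroup containing $T_y$. Let $k'/k$ be a finite Galois extension over which $G$ is an inner form. We call $y\in G_0(k)$ \emph{generic} if $\Gal(\bar k/k')$ acts transitively on this fibre. Equivalently, the fibre of the irreducible cover $\widetilde G_0\x_kk'\to G_0$ over $y$ is connected.

Fix a generic $y$. Put $T=T_y$, let $E$ be the splitting field of $T$, and let $\Gamma=\Gal(E/k)$. The group $\Gal(\bar k/k')$ acts on $X^*(T)$ through $W$, and $W$ permutes the Borel subgroups containing $T$ simply transitively. We deduce two facts:
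\begin{itemize}
\item $\Gamma$ contains $W$, as a normal subgroup.
\item For each simple root $\alpha$, some element of $\Gal(\bar k/k')$ acts as the reflection $s_\alpha$ and fixes a square root of $y$. By Chebotarev's theorem, there is an infinite set $P_\alpha$ of places $v$, unramified in $E$, such that $y\in T(k_v)^2$ and some place of $E$ over $v$ has decomposition group $\langle s_\alpha\rangle$.
\end{itemize}
The next lemma is a form of Klyachko's theorem on generic tori \cite{Kl}.

\begin{lem}\label{lem:klyachko}
The restriction map $H^2(\Gamma,X^*(T))\to\prod_\alpha H^2(\langle s_\alpha\rangle,X^*(T))$, where $\alpha$ runs over the simple roots, is injective.
\end{lem}

\begin{proof}
Put $J=X^*(T)\otimes\QQ/\ZZ$, so that $H^2(\,\cdot\,,X^*(T))=H^1(\,\cdot\,,J)$ on finite groups. Let $f:\Gamma\to J$ be a cocycle in the kernel. Then $f(s_\alpha)=\langle j_\alpha,\alpha^\vee\rangle\alpha$ for some $j_\alpha\in J$. The simple coroots are a basis of $X_*(T)$, so there is $j\in J$ with $\langle j,\alpha^\vee\rangle=\langle j_\alpha,\alpha^\vee\rangle$ for all $\alpha$. After changing $f$ by a coboundary, it thus vanishes on $W$. As $W$ is normal in $\Gamma$, all values of $f$ now lie in $J^W$. If $j\in J^W$, then $\langle j,\alpha^\vee\rangle\alpha=0$ for all $\alpha$. The roots are primitive, so $j=0$.
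\end{proof}

\begin{thm}\label{thm:hasse}
Let $y\in G_0(k)$ be generic. If $y\in D(k_v)$ for all places $v$, then $y\in D(k)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:fibres}, we have to find $n\in N_T(k)$ such that $n$ and $y^{-1}n$ are both conjugate to $n_0$ in $G(k)$. We shall achieve this in all completions but one.

Let $C_E$ be the id\`ele class group of $E$, and put $Q=\widehat H^0(\Gamma,X_*(T)\otimes C_E)$. There is an exact sequence
 $$
 T(k)\to T(\bA_k)/\Nm T(\bA_E)\to Q\to H^1(\Gamma,T(E))\to H^1(\Gamma,T(\bA_E)).
 $$
By Tate--Nakayama duality \cite[Section 6.3]{PR}, the finite group $Q$ is dual to $H^2(\Gamma,X^*(T))$. Moreover, the image of $T(k_v)$ in $Q$ is the annihilator of the kernel of the restriction to a decomposition group at $v$. For $v\in P_\alpha$ this image is a subgroup $Q_\alpha$ that depends only on $\alpha$, and Lemma \ref{lem:klyachko} says that $Q=\sum_\alpha Q_\alpha$.

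In particular, the last map of the sequence is injective. The torsor $N_T$ has points in all completions by hypothesis, so there is $n_1\in N_T(k)$. For each place $v$, put
 $$
 A_v=\{t\in T(k_v)\mid tn_1\text{ and }y^{-1}tn_1\text{ are conjugate to }n_0\text{ in }G(k_v)\}.
 $$
These sets have the following properties.
\begin{itemize}
\item $A_v$ is non-empty by hypothesis. It is stable under multiplication by $T(k_v)^2$, by \eqref{eqn:square}.
\item $A_v\supset T(\cO_v)$ for almost all $v$. Indeed, $K_{n_0}$ is connected, so by Lang's theorem $G(\cO_v)$ acts transitively on $\cC(\cO_v)$ for almost all $v$.
\item For almost all $v\in P_\alpha$, the image of $A_v$ in $Q_\alpha$ contains $0$ and generates $Q_\alpha$.
\end{itemize}
To prove the last one, take $v\in P_\alpha$ odd with $A_v\supset T(\cO_v)$, and let $\pi$ be a uniformizer. As $y$ is a square in $T(k_v)$, the set $A_v$ is the zero set of the function $q(t)=\delta(n_1,tn_1)$, which vanishes on $T(\cO_v)$. By Lemma \ref{lem:quadratic}, $A_v$ meets $\lambda(\pi)T(\cO_v)$ for every active $\lambda$ fixed by $s_\alpha$. By Lemma \ref{lem:active}, these $\lambda$ form the complement of a proper subgroup of $X_*(T)^{s_\alpha}=T(k_v)/T(\cO_v)$. So $A_v$ generates $T(k_v)$.

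Adding a generating set that contains $0$ strictly enlarges any non-empty proper subset of a finite abelian group. Hence, for each $\alpha$, the images of $A_v$ at $|Q|$ such places $v\in P_\alpha$ add up to $Q_\alpha$. We choose all these places distinct. By adjusting the components at them, we obtain an ad\`ele $(t_v)\in T(\bA_k)$ with $t_v\in A_v$ for all $v$, and with trivial image in $Q$.

Let $\lambda_0$ be the coroot of a long root, and let $\psi=\Nm\circ\lambda_0:R_{E/k}\mathbb{G}_m\to T$. The $\Gamma$-conjugates of $\lambda_0$ span $X_*(T)$, so $\Nm T(\bA_E)=\psi(\bA_E^\x)$. Therefore
 $$
 (t_v)=t\,\psi(a),\qquad t\in T(k),\quad a\in\bA_E^\x .
 $$
Choose a finite set $S$ containing the archimedean places, outside of which $E/k$ is unramified and $t_v\in T(\cO_v)\subset A_v$. Every ray class of $E$ contains infinitely many primes. So we can write $a=a_0a_1$, where $a_0\in E^\x$, and the id\`ele $a_1$ is a square at the places over $S$ and a unit at all other places except one prime $\mathfrak p$. Then
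 $$
 t'=t\,\psi(a_0)=(t_v)\,\psi(a_1)^{-1}
 $$
is a point of $T(k)$ that lies in $A_v$ for all $v$, except possibly the place under $\mathfrak p$. By Lemma \ref{lem:conjugacy}(2), both $n=t'n_1$ and $y^{-1}n$ are conjugate to $n_0$ in $G(k)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Points of $Z_y$ along a curve}\label{sec:curve}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A non-constant rational curve in $G$ has poles, so we first describe $Z_y$ when $y$ goes to infinity. Let $\kappa\supset k$ be a field over which $G$ has a split maximal torus $T$, and let $\lambda\in X_*(T)$ be regular. Let $B=TU$ be the Borel subgroup whose roots are positive on $\lambda$, and let $B^-=TU^-$ be the opposite one. We write $w_0=-1\in W$, and a bar denotes reduction modulo $\pi$.

\begin{lem}\label{lem:pole}
Let $a,b\in G(\kappa[[\pi]])$, with $\bar a\in Bw_0B$ and $\bar b\in B^-w_0B^-$. Then
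 $$
 y=\lambda(\pi)\,a\,\lambda(\pi)^{-1}\,b
 $$
lies in $D(\kappa'((\pi)))$, for some field $\kappa'$ in which $\kappa$ is algebraically closed.
\end{lem}

\begin{proof}
Put $R=\kappa[[\pi]]$ and $\Lambda=\lambda(\pi)^2$. Write $a=u_1wu_2$, with $u_i\in U(R)$ and $w\in N_T(R)$. The elements $u_i'=\lambda(\pi)u_i\lambda(\pi)^{-1}$ are congruent to $1$ modulo $\pi$, and $y=u_1'\Lambda wu_2'b$. So $y$ is conjugate to $\Lambda d$, where $d=wu_2'bu_1'\in G(R)$ and $\bar d=\bar w\bar b\in UTU^-$.

The formula
 $$
 \Psi(u,t,u')=u\,(\Lambda^{-1}u'\Lambda)\,t\,u'^{-1}\,(\Lambda u^{-1}\Lambda^{-1})
 $$
defines a morphism $U\x T\x U^-\to G$ over $R$. Its reduction is the open immersion $(u,t,u')\mapsto utu'^{-1}$. By Hensel's lemma, $d=\Psi(u,t,u')$ for some $R$-point $(u,t,u')$. With $p=\Lambda u\Lambda^{-1}u'$, this reads $\Lambda d=p\,\Lambda t\,p^{-1}$. So we may replace $y$ by $\Lambda t$, where $t\in T(R)$.

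Consider the $R$-scheme of pairs $(g,h)$ such that $n=gn_0g^{-1}$ lies in $N_T$ and $hn_0h^{-1}=t^{-1}n$. It is a torsor under $K_{n_0}\x K_{n_0}$ over $N_T$. So it is smooth over $R$, and its special fibre is geometrically irreducible. Let $\kappa'$ be the function field of this fibre. By Hensel's lemma there is a point $(g,h)$ over $\kappa'[[\pi]]$. Then \eqref{eqn:square} gives $\Phi(\lambda(\pi)g,h)=\Lambda n\cdot n^{-1}t=\Lambda t$.
\end{proof}

The hypotheses on $\bar a$ and $\bar b$ will be checked by means of the following remark.

\begin{lem}\label{lem:cell}
Over an algebraically closed field, $p\,\cC\,p'$ meets $Bw_0B$ for all $p,p'\in G$. The same holds with $B^-$ in place of $B$.
\end{lem}

\begin{proof}
Choose a Borel subgroup $B'$ opposite to both $B_1=p'Bp'^{-1}$ and $B_2=p^{-1}Bp$. Let $n$ invert the maximal torus $B_1\cap B'$. Then $nB_1n^{-1}=B'$ is opposite to $B_2$, which means that $pnp'\in Bw_0B$.
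\end{proof}

We can now glue the two handles.

\begin{thm}\label{thm:gluing}
Let $c\in G(k)$. If $c\in D(k_v)\cdot(D(k_v)\cap G_0)$ for all places $v$, then $c\in D(k)^2$.
\end{thm}

\begin{proof}
Put $\eta(g,h)=\Phi(g,h)^{-1}c$. We look for $(g,h)\in G(k)^2$ with $\eta(g,h)\in D(k)$.

The generic fibre of $\eta$ is geometrically irreducible, so the pull-back of $\widetilde G_0\x_kk'$ under $\eta$ is an irreducible cover. As $G\x G$ has weak approximation, its set of $k$-points is not thin (\cite{Ek}, \cite[Chapter 3]{Se}). So there is $(g_0,h_0)\in G(k)^2$ such that $y_0=\eta(g_0,h_0)$ is generic. The variety $Z_{y_0}$ is geometrically integral, so the set $\Sigma$ of places with $y_0\notin D(k_v)$ is finite. For $v\in\Sigma$, the set
 $$
 O_v=\{(g,h)\in G(k_v)^2\mid\eta(g,h)\in D(k_v)\cap G_0\}
 $$
is open, and it is non-empty by hypothesis. We are going to join $(g_0,h_0)$ to a point of all the $O_v$ by a rational curve in general position.

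Fix a maximal $k$-torus $T$, with splitting field $E$, and a regular cocharacter $\lambda\in X_*(T)$. Choose $\epsilon_1,\epsilon_2\in E^\x$ whose $2[E:k]$ conjugates are distinct, and put
 $$
 \gamma(s)=\prod_{\sigma\in\Gal(E/k)}(\sigma\lambda)\left(\frac{1-s/\sigma\epsilon_1}{1-s/\sigma\epsilon_2}\right).
 $$
This is a rational map from $\PP^1$ to $T$, defined over $k$, with $\gamma(0)=1$. Its poles are two closed points with residue field $E$. At each of them, $\gamma\in\lambda(\pi)^{\pm1}T(E[[\pi]])$. In particular, the set $\Xi\subset\PP^1(\bar k)$ of points where $\gamma$ has a pole or an irregular value is finite. Rescaling $s$, we may assume that $1\notin\Xi$. Put $\tau=\gamma(1)$.

Let $m\geq6$ be an even integer. Choose $k$-automorphisms $\phi_1,\ldots,\phi_{2m}$ of $\PP^1$ that fix $0$ and $1$, and such that the sets $\phi_j^{-1}(\Xi-\{0\})$ are pairwise disjoint. Put $\gamma_j=(\gamma\circ\phi_j)^{(-1)^j}$. For $\mathbf a=(a_1,\ldots,a_{2m})\in G^{2m}$, we define
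 $$
 g(s)=g_0\prod_{j=1}^{m}a_j\gamma_j(s)a_j^{-1},\qquad
 h(s)=h_0\prod_{j=m+1}^{2m}a_j\gamma_j(s)a_j^{-1},\qquad
 y(s)=\eta(g(s),h(s)).
 $$
We examine the values of $s$ in turn.

\begin{itemize}
\item $s=0$. Here $y(0)=y_0$ for every $\mathbf a$.

\item $s\neq0$ is not a pole of any $\gamma_j$. At most one of the $\gamma_j(s)$ is irregular, so each of the two products contains two disjoint pairs of regular semisimple factors. The Lie algebras of two general maximal tori meet in $0$. By the criterion recalled in Section \ref{sec:strata}, each pair therefore makes its product map smooth outside a proper closed set, which is defined by the two variables of that pair alone. Hence $\mathbf a\mapsto(g(s),h(s))$ is smooth outside a set of codimension $2$. The same is true of $\eta$, and $G-G^\circ$ has codimension at least $2$. So the condition $y(s)\notin G^\circ$ defines a set of codimension at least $2$ in $G^{2m}$. As $s$ moves in a curve, a general $\mathbf a$ satisfies $y(s)\in G^\circ$ for all these values of $s$ simultaneously.

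\item $s$ is a pole of $\gamma_j$ with $j\leq m$. The other factors are defined at $s$. Over $E((\pi))$ we can write $g=g_1\lambda'(\pi)g_2$, with $\lambda'=\pm\lambda$ and $g_1,g_2,h\in G(E[[\pi]])$, where
 $$
 g_2=a_j^{-1}\prod_{j<i\leq m}a_i\gamma_ia_i^{-1}.
 $$
Then $y=hn_0h^{-1}\cdot gn_0^{-1}g^{-1}\cdot c$ is conjugate to $\lambda'(\pi)a\lambda'(\pi)^{-1}b$, with
 $$
 a=g_2n_0^{-1}g_2^{-1},\qquad b=g_1^{-1}c\cdot hn_0h^{-1}\cdot g_1 .
 $$
When $a_j$ varies, $\bar a$ runs through $\cC$. When $a_{m+1},\ldots,a_{2m}$ vary, $\bar g_1$ stays fixed and $\bar h$ runs through a dense subset of $G$. By Lemma \ref{lem:cell}, each of the two hypotheses of Lemma \ref{lem:pole} is a non-empty open condition on $\mathbf a$.

\item $s$ is a pole of $\gamma_j$ with $j>m$. Now $h=h_1\lambda'(\pi)h_2$, and the same argument applies with
 $$
 a=h_2n_0h_2^{-1},\qquad b=h_1^{-1}\cdot gn_0^{-1}g^{-1}\cdot c\,h_1 .
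 $$
\end{itemize}
There are finitely many poles. So all these conditions hold on a dense Zariski open subset $V\subset G^{2m}$.

Next we choose $m$ and $\mathbf a$. The elements $a\tau^{-1}a^{-1}\cdot a'\tau a'^{-1}$, with $a,a'\in G(k_v)$, form an infinite set which contains $1$ and is stable under inversion and conjugation. So they generate $G(k_v)$. Hence, for $m$ large and every $v\in\Sigma$, the open set of $\mathbf a\in G(k_v)^{2m}$ with $(g(1),h(1))\in O_v$ is non-empty. By weak approximation, we find $\mathbf a\in V(k)$ in all these sets.

Let $U\subset\PP^1$ be the open set where all $\gamma_j$ are defined and $y(s)\in G_0$. Let $Y\to U$ be the family of the varieties $Z_{y(s)}$. We check the hypotheses of Theorem \ref{thm:fibration}.
\begin{itemize}
\item Condition (1) holds at the poles by Lemma \ref{lem:pole}. At any other closed point, $y(s)\in G^\circ$. By Proposition \ref{prop:fibres} and Hensel's lemma, we can take for $\kappa'$ the function field of $Z_{y(s)}$.
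\item Condition (2) holds because $Y$ has a $k_v$-point over $s=0$ if $v\notin\Sigma$, and over $s=1$ if $v\in\Sigma$.
\end{itemize}
The pull-back of $\widetilde G_0\x_kk'$ to $U$ is irreducible, since it is finite \'etale and its fibre over $0$ is connected. So the points $s\in U(k)$ with $y(s)$ generic form a Hilbert subset. Theorem \ref{thm:fibration} provides such an $s$ with $y(s)\in D(k_v)$ for all $v$. By Theorem \ref{thm:hasse}, $y(s)\in D(k)$. Finally, $c=\Phi(g(s),h(s))\,y(s)\in D(k)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $D(k)=CC^{-1}$. If $\Sigma_G$ is empty, then Proposition \ref{prop:local}(1) shows that every non-central $c\in G(k)$ satisfies the hypothesis of Theorem \ref{thm:gluing}. This proves (2).

In general, by Proposition \ref{prop:local}(2) there is $m\geq1$ with $D(k_v)^m=G(k_v)$ for all $v\in\Sigma_G$. Let $c\in G(k)$. By weak approximation on $G^{2m}$, there is $x\in D(k)^m$ such that $x^{-1}c$ is non-central and lies in the non-empty open set $D(k_v)\cdot(D(k_v)\cap G_0)$ for every $v\in\Sigma_G$. At the remaining places we apply Proposition \ref{prop:local}(1). Theorem \ref{thm:gluing} gives $x^{-1}c\in D(k)^2$, so (1) holds with $N=m+2$.
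\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Group-theoretic consequences}\label{sec:consequences}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to deduce the other statements of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:exceptional}]
A group of type $G_2$, $F_4$ or $E_8$ is simply connected and equal to its own automorphism group. The vanishing of $H^1$ over $p$-adic fields thus shows that $G$ is split at all finite places. Its centre is trivial, so $n_0^2=1$ and $C=C^{-1}$. By Theorem \ref{thm:main}(2), $C^4$ contains every element other than $1$, and it obviously contains $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:width}]
For the types \eqref{eqn:types}, the group $G(k)$ has no proper non-central normal subgroup. In the isotropic case this follows from the solution of the Kneser--Tits problem over number fields \cite{Gi}. In the anisotropic case it is proved in \cite[Chapter 9]{PR} and \cite{Ch}, except for trialitarian groups, where it is part of the main theorem of \cite{OAI}.

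Let $a\in G(k)$ be non-central. Then $n_0$ is a product of a finite number $\ell$ of conjugates of $a^{\pm1}$, and the same is true of every element of $C\cup C^{-1}$. By Theorem \ref{thm:main}(1), every element of $G(k)$ is a product of $2N\ell$ conjugates of $a^{\pm1}$.

Now let $w$ be a non-trivial word. Its word map on $G$ is dominant by Borel's theorem \cite{Bor}, and $G(k)$ is Zariski dense. So $w$ takes a non-central value on $G(k)$. The set of values of $w$ contains the whole conjugacy class of this value, and therefore has finite width.
\end{proof}

\begin{cor}
Let $G$ be as in Theorem \ref{thm:main}. Every bi-invariant metric on $G(k)$ is bounded.
\end{cor}

\begin{proof}
All elements of $C\cup C^{-1}$ have the same distance $d$ from $1$. By Theorem \ref{thm:main}(1), the diameter is at most $2Nd$.
\end{proof}

\begin{rem}
If $G(k_v)$ is compact for some real place $v$, then the bounds in Corollary \ref{cor:width} must depend on the class and on the word. Indeed, $G(k)$ has non-central elements arbitrarily close to $1$ in $G(k_v)$. Moreover, by a theorem of Thom \cite{Th} (see also \cite{GKP}), there are non-trivial words all of whose values on $G(k_v)$ lie in a prescribed neighbourhood of $1$.
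\end{rem}

\end{document}
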